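\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Sub}{\textup{\textsc{Sub}}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tT}{\widetilde{\Theta}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}

\title{Tight Space Bounds and a Multi-Pass Dichotomy\\ for Subgraph Finding in the Streaming Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problems $\Sub(H)$ and $\Sub(\vec H)$ of finding a fixed undirected pattern $H$, or a fixed oriented pattern $\vec H$, in an insertion-only stream of edges on $n$ vertices. Shih, Tsai, Tsai, and Wu determined which undirected patterns need quadratic space, and which oriented patterns need it in a single pass. They left open the multi-pass classification of oriented patterns, and asked whether a single-pass algorithm can beat the Tur\'an number $\ex(n,H)$ beyond one exceptional class of oriented trees. We settle both problems and characterize the multi-pass complexity of every pattern.

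Call a vertex internal if it has both an incoming and an outgoing arc. Our results are the following.
\begin{itemize}
\item In one pass, every connected pattern on at least three vertices, undirected or oriented, requires $\Omega(\ex(n,H))$ bits, except for the oriented trees with exactly one internal vertex. This is optimal up to a factor $O(\log n)$.
\item $\Sub(\vec H)$ has an $\tO(1)$-pass $n^{2-\Omega(1)}$-space algorithm if and only if no component of $\vec H$ contains both a cycle and an internal vertex. If some component does, then $p$ passes require $\Omega(n^2/p)$ bits.
\item With polylogarithmically many passes, the space complexity of every pattern with at least two edges is $\tT(\log M(n,H))$, where $M(n,H)$ counts the maximal $H$-free graphs (or digraphs) on $n$ labeled vertices.
\end{itemize}
The lower bounds apply to randomized detection, and the upper bounds come from deterministic algorithms that return a copy. We do not determine whether $\log M(n,H)=\tT(\ex(n,H))$ for all connected bipartite $H$.
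\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

Searching a large network for a small \emph{pattern}, such as a short cycle of payments or a group of users with common interests, is a basic task in graph analysis. When the edges arrive as a stream, the scarce resources are memory and the number of \emph{passes} over the input. One algorithm is always available. The \emph{Tur\'an number} $\ex(n,H)$ is the largest number of edges in an $n$-vertex graph with no subgraph isomorphic to $H$, so a copy of $H$, if there is one, already appears among the first $\ex(n,H)+1$ edges. Storing these edges takes $O((\ex(n,H)+1)\log n)$ bits. We call this the \emph{na\"ive algorithm}. It works equally well for an oriented pattern $\vec H$, with $\ex(n,\vec H)$ defined over oriented host graphs.

Shih, Tsai, Tsai, and Wu~\cite{STTW} recently studied this problem for all fixed patterns. For undirected patterns, they showed that $p$ passes require $\Omega(n^2/p)$ bits exactly when $H$ is non-bipartite. For oriented patterns, they found the boundary of quadratic space in a single pass. They also showed that the na\"ive algorithm can be far from optimal. Call a vertex \emph{internal} if it has both an incoming and an outgoing arc. An oriented tree with exactly one internal vertex has Tur\'an number $\Theta(n^2)$, yet it can be found in one pass with $\tO(n)$ bits.\footnote{A tilde hides factors polynomial in $\log n$. All hidden constants may depend on the pattern.} Following~\cite{STTW}, an algorithm is \emph{clever} if it uses $o(\ex(n,H))$ bits. Their work leads to three questions, of which the first two are posed in its Sections~6 and~4.

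\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\begin{question}\label{q:one}
Apart from oriented trees with exactly one internal vertex, is there a connected pattern with a clever single-pass algorithm?
\end{question}
\begin{question}\label{q:two}
Which oriented patterns still need quadratic space when several passes are allowed?
\end{question}
\begin{question}\label{q:three}
Which parameter of a pattern governs its multi-pass space complexity?
\end{question}
\end{minipage}}
\end{center}

We answer all three. The problem and the model are those of~\cite{STTW}.

\begin{definition}[Problem: Subgraph Finding]
Fix an undirected graph $H$ on at least three vertices. In $\Sub(H)$ the input is an undirected graph on $[n]$. To \emph{detect} $H$ is to decide whether the input has a subgraph isomorphic to $H$, not necessarily induced. To \emph{find} $H$ is to return such a subgraph or report that none exists. The problem $\Sub(\vec H)$ is defined in the same way for an oriented pattern and an oriented input.
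\end{definition}

\begin{definition}[Insertion-Only Streaming Model]
The input edges are presented once each, in an adversarial order. A $p$-pass $S$-space algorithm reads this sequence at most $p$ times and keeps at most $S$ bits from one edge to the next. The algorithm may depend on $n$ and on the pattern, and its running time is unrestricted.
\end{definition}

An oriented graph is \emph{well-oriented} (WO) if it has no internal vertex, and \emph{non-well-oriented} (NWO) otherwise. Table~\ref{tab:main} shows the resulting picture for connected patterns.

\begin{table}[ht]
\centering\small
\begin{tabular}{llllll}
\toprule
Problem & Connected pattern & \multicolumn{2}{l}{One pass} & \multicolumn{2}{l}{Polylogarithmic passes}\\
\midrule
$\Sub(H)$ & non-bipartite & $\Theta(n^2)$ & \cite{STTW} & $\tT(n^2)$ & \cite{STTW}\\
 & bipartite & $\tT(\ex(n,H))$ & Thm.~\ref{thm:one} & $\tT(\log M(n,H))$ & Thm.~\ref{thm:max}\\
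\midrule
$\Sub(\vec H)$ & WO & $\tT(\ex(n,\vec H))$ & Thm.~\ref{thm:one} & $\tT(\log M(n,\vec H))$ & Thm.~\ref{thm:max}\\
 & NWO, with a cycle & $\Theta(n^2)$ & \cite{STTW} & $\tT(n^2)$ & Thm.~\ref{thm:dich}\\
 & tree, $1$ internal vertex & $\tO(n)$ & \cite{STTW} & $\tO(n)$ & \cite{STTW}\\
 & tree, $\ge2$ internal vertices & $\Theta(n^2)$ & \cite{STTW} & $\tO(n)$ & \cite{STTW}\\
\bottomrule
\end{tabular}
\caption{Space in bits for connected patterns on at least three vertices. The upper bounds in terms of $M$ use $O(\log n)$ passes.}
\label{tab:main}
\end{table}

The answer to Question~\ref{q:one} is no (Theorem~\ref{thm:one}). Outside the exceptional trees, the na\"ive algorithm is optimal in one pass up to a logarithmic factor, even for patterns whose Tur\'an number is unknown. Among bipartite undirected patterns, \cite[Appendix~B.1]{STTW} proved this for even cycles, forests, graphs of diameter at most three, and $3$-connected graphs.

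For Question~\ref{q:two}, we prove that $\Sub(\vec H)$ requires $\Omega(n^2/p)$ bits in $p$ passes whenever an NWO component of $\vec H$ contains a cycle (Theorem~\ref{thm:dich}). All other oriented patterns can be found with $O(1)$ passes and $n^{2-\Omega(1)}$ bits. Among bipartite patterns, the lower bound was known for NWO orientations of even cycles and of $K_{s,t}$ with $s,t\ge2$~\cite[Appendix~B.3]{STTW}.

For Question~\ref{q:three}, the parameter is the logarithm of the number $M(n,H)$ of \emph{maximal} $H$-free graphs (Theorem~\ref{thm:max}). The proof also shows that the gadget method of~\cite{STTW} is complete: for every pattern, some gadget gives a lower bound that is tight up to polylogarithmic factors. We do not know whether this parameter always agrees with the Tur\'an number for bipartite undirected patterns. The multi-pass version of Question~\ref{q:one} therefore remains open, although it is now a question of extremal graph theory (Section~\ref{sec:open}).

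\subsection{Our Techniques}

The single-pass bound is a reduction from \textsc{Index}. Alice holds a subgraph of a dense $H$-free graph, and Bob tests one of its edges by attaching a copy of $H$ with one edge missing. The difficulty, identified in~\cite[Appendix~B.1.2]{STTW}, is that a piece of Alice's graph may act as a \emph{substitute} for the missing edge. We show that substitutes cannot be unavoidable for all edges of $H$ at once. If they were, we could replace edges by substitutes recursively. This keeps a copy of $H$ while stretching distances, until the copy lies in a structure that every sufficiently dense graph contains.

For the dichotomy, we split the pattern into three parts, make many copies of two of them, and keep a single copy of the third. The third part is chosen by an extremal rule, so that every NO instance has a smaller value of some monotone invariant than the pattern does. The invariant is either the size of a smallest set meeting certain short cycles, or the number of vertices of a certain kind that lie close to a cycle.

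For the general multi-pass bound, we observe that gadgets are matching minors of the hypergraph of copies of $H$. A theorem of Yolov~\cite{Yolov} then turns many maximal $H$-free graphs into a large gadget. If there are few such graphs, an iterative reweighting algorithm finds $H$ in small space.

\subsection{Related Work}

The closest work is~\cite{STTW}, from which we take the notion of a gadget, the blow-up constructions that Section~\ref{sec:oriented} generalizes, and the algorithm for oriented forests. Quadratic lower bounds for triangles, cliques, and odd cycles go back to~\cite{BOV,BC}. Lower bounds built on extremal graphs appear in the work of Drucker, Kuhn, and Oshman~\cite{DKO}, and the edge-completion reduction from \textsc{Index} appears in Kari et al.~\cite{KMRS}. Covering all copies of a substructure by a smallest family is also used in the hardness proofs of Dalirrooyfard, Vuong, and Vassilevska Williams~\cite{DVV}.

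The effect of gluing graphs along a vertex or an edge on the Tur\'an number is studied in~\cite{KPTZ,DGL,JLY}. Our Lemma~\ref{lem:glue} is a version of these results relative to a family of forbidden graphs. The algorithm of Section~\ref{sec:max} combines Clarkson's reweighting scheme~\cite{Clarkson}, used for streaming linear programming in~\cite{AKZ}, with deterministic merge-and-reduce sampling~\cite{BCEG}. For two communicating players, a comparable upper bound follows from the theorem of Aho, Ullman, and Yannakakis~\cite{AUY}.

\section{Notation}\label{sec:notation}

Graphs are simple, and an oriented graph has at most one arc on each pair of vertices. Paths, cycles, distances, and components of an oriented graph are those of its underlying graph. The pattern has $h$ vertices, and $n$ is sufficiently large in terms of the pattern. We write $R^p_{2/3}(\Sub(H))$ for the least space of a $p$-pass algorithm that detects $H$ with success probability at least $2/3$, and $D^p(\Sub(H))$ for the least space of a deterministic $p$-pass algorithm that finds $H$. Appendix~\ref{app:prelim} states the communication bounds, the color-coding lemma, and the results of~\cite{STTW} that we use.

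Passing to a random induced subgraph shows that replacing $n$ by $\lfloor cn\rfloor$, for a constant $c>0$, changes a Tur\'an number by at most a constant factor. We use this without comment. The next observation, which is implicit in~\cite{STTW}, transfers lower bounds from a component to the whole pattern.

\begin{lemma}\label{lem:comp}
Let $K$ be a component of an undirected or oriented pattern $H$. The disjoint union of a graph $G$ and $H-V(K)$ contains $H$ if and only if $G$ contains $K$.
\end{lemma}
\begin{proof}
One direction is clear. For the other, let $Q$ be the union of the components of $H$ that contain a copy of $K$. If $G$ is $K$-free, an embedding of $H$ must map $Q$ into $Q-V(K)$, which has too few vertices.
\end{proof}

\section{Bipartite Patterns in the Single-Pass Model}\label{sec:one}

In this section we answer Question~\ref{q:one}.

\begin{theorem}\label{thm:one}
The following bounds hold for fixed patterns.
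\begin{itemize}
\item If some component of $H$ has at least two edges, then $R^1_{2/3}(\Sub(H))=\Omega(\ex(n,H))$.
\item If $\vec H$ is connected, has at least two arcs, and is not a tree with exactly one internal vertex, then $R^1_{2/3}(\Sub(\vec H))=\Omega(\ex(n,\vec H))$.
\end{itemize}
\end{theorem}

The first hypothesis cannot be dropped, since a matching can be found in one pass with $\tO(1)$ bits~\cite[Appendix~B.1]{STTW}.

We treat bipartite undirected patterns and WO patterns together. Until the proof of Theorem~\ref{thm:one}, all graphs are WO and are identified with their arc sets, so that isolated vertices are discarded. For a family $\mathcal F$, let $z(n,\mathcal F)$ be the largest number of arcs in a WO graph on $[n]$ that contains no member of $\mathcal F$.

\begin{proposition}\label{prop:family}
Let $\cH$ be a nonempty finite family of connected WO graphs, each with $h\ge3$ vertices and the same number of arcs. A randomized single-pass algorithm that decides whether a WO graph on $n+h$ vertices contains a member of $\cH$, with success probability at least $2/3$, uses $\Omega(z(n,\cH))$ bits.
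\end{proposition}

Fix such a family $\cH$. A \emph{rooted graph} $(J,g)$ is a graph with a distinguished arc $g$. Given a graph $\Lambda$ and an arc $f$ of $\Lambda$, let $\Lambda\oplus_f(J,g)$ be formed from disjoint copies of $\Lambda$ and $J$ by identifying $f$ with $g$, tail with tail and head with head. Let $\Lambda[f\leftarrow(J,g)]$ be the same graph with the common arc deleted. Both graphs are WO.

\begin{definition}[substitute]
Let $H\in\cH$ and $f\in E(H)$. A graph $J$ on at most $h+2$ vertices is a \emph{substitute} for $(H,f)$ if, for some arc $g$ of $J$, the graph $H[f\leftarrow(J,g)]$ contains a member of $\cH$. Let $\cJ_{H,f}$ be the finite family of these substitutes, up to isomorphism, and put
\[
\kappa(n)=\max\{z(n,\cJ_{H,f}):H\in\cH,\ f\in E(H)\}.
\]
\end{definition}

If $J$ is a matching, then $H[f\leftarrow(J,g)]$ is a disjoint union of $H-f$ and single arcs. Each of its components has too few arcs to contain a member of $\cH$. Thus no matching is a substitute, and
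\begin{equation}\label{eq:linear}
\kappa(n)\ge\lfloor n/2\rfloor .
\end{equation}
Section~\ref{sec:one-lb} proves a space bound of $\Omega(\kappa(n))$, and Section~\ref{sec:one-exist} proves that $z(n,\cH)=O(\kappa(n))$.

\subsection{Space Lower Bounds from Substitute-Free Graphs}\label{sec:one-lb}

\begin{lemma}\label{lem:index}
Every algorithm as in Proposition~\ref{prop:family} uses $\Omega(\kappa(n))$ bits.
\end{lemma}
\begin{proof}
Choose $H$, $f$, and a graph $G$ on $[n]$ with $\kappa(n)$ arcs that contains no member of $\cJ_{H,f}$. We reduce from \textsc{Index} on the ground set $E(G)$. Alice streams her set $S\subseteq E(G)$ and sends the memory state to Bob. Bob, who holds $e\in E(G)$, streams a copy of $H-f$ in which the tail and head of $f$ are those of $e$ and all other vertices are new. The resulting graph is a subgraph of $H\oplus_f(G,e)$, so it is WO and has at most $n+h$ vertices.

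If $e\in S$, the stream contains $H$. Suppose that $e\notin S$ and that the stream contains a copy $H'$ of a member of $\cH$. Let $J\subseteq G$ consist of $e$ and the arcs of $H'$ that belong to $S$. Then $J$ has at most $h+2$ vertices and $H'\subseteq H[f\leftarrow(J,e)]$. Hence $J\in\cJ_{H,f}$, contrary to the choice of $G$. The output thus tells Bob whether $e\in S$, and Theorem~\ref{thm:cc} gives the bound.
\end{proof}

\subsection{Existence of Dense Substitute-Free Graphs}\label{sec:one-exist}

We first record that gluing along an arc costs only a constant factor.

\begin{lemma}[cf.~\cite{KPTZ,DGL,JLY}]\label{lem:glue}
For every family $\cB$, graph $\Lambda$, arc $f\in E(\Lambda)$, and rooted graph $(J,g)$,
\[
z\bigl(n,\cB\cup\{\Lambda\oplus_f(J,g)\}\bigr)\le z(n,\cB\cup\{J\})+2^{|V(J)|}\,z(n,\cB\cup\{\Lambda\}).
\]
\end{lemma}
\begin{proof}
Let $G$ be a graph on $[n]$ that contains neither $\Lambda\oplus_f(J,g)$ nor a member of $\cB$. Let $E'$ be the set of arcs that are the image of $g$ under some embedding of $J$ in $G$. The other arcs form a $J$-free graph, so there are at most $z(n,\cB\cup\{J\})$ of them.

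For each $e\in E'$, fix a copy $J_e$ of $J$ in which $e$ is the root. Color the vertices red or blue independently and uniformly. Keep $e$ if both of its ends are blue and all other vertices of $J_e$ are red. For some coloring, at least $2^{-|V(J)|}|E'|$ arcs are kept. A copy of $\Lambda$ among the kept arcs would have only blue vertices. If $e$ played the role of $f$ in it, adding $J_e$ would give a copy of $\Lambda\oplus_f(J,g)$. So the kept arcs form a $\Lambda$-free graph, and $2^{-|V(J)|}|E'|\le z(n,\cB\cup\{\Lambda\})$.
\end{proof}

\begin{lemma}\label{lem:dense}
$z(n,\cH)=O(\kappa(n))$.
\end{lemma}
\begin{proof}
Suppose not. Let $\cJ$ be the union of the families $\cJ_{H,f}$. Since $\cJ$ is finite, we can choose an inclusion-maximal subfamily $\cB_0\subseteq\cJ$, possibly empty, for which $z(n,\cH\cup\cB_0)$ is not $O(\kappa(n))$. Put $\cB=\cH\cup\cB_0$, and call a graph $\Lambda$ \emph{unavoidable} if
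\[
z(n,\cB\cup\{\Lambda\})=O(\kappa(n)),
\]
where the constant may depend on $\Lambda$. This notion has four properties.
\begin{enumerate}
\item[(1)] No unavoidable graph contains a member of $\cH$. Forbidding such a graph in addition to $\cB$ would not change $z(n,\cB)$.
\item[(2)] A nonempty subgraph of an unavoidable graph is unavoidable. By Lemma~\ref{lem:glue}, so is the result of gluing two unavoidable graphs along an arc.
\item[(3)] Every in-star and every out-star is unavoidable. Forbidding it bounds all in-degrees or all out-degrees, so~\eqref{eq:linear} applies.
\item[(4)] Each family $\cJ_{H,f}$ has an unavoidable member. Indeed, $z(n,\cJ_{H,f})\le\kappa(n)$ implies $\cJ_{H,f}\not\subseteq\cB_0$, and every member of $\cJ\setminus\cB_0$ is unavoidable by maximality.
\end{enumerate}

For each pair $(H,f)$, take an unavoidable substitute, rooted at an arc that witnesses the definition. Glue all of them along their roots, and call the result $(J^*,g)$. It is unavoidable by~(2), and it has an arc other than $g$ because no matching is a substitute. For a graph $\Lambda$, let $\Lambda^+$ be obtained by gluing a fresh copy of $(J^*,g)$ to every arc of $\Lambda$ and then deleting the arcs of $\Lambda$. We claim the following.
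\begin{enumerate}
\item[(a)] If $\Lambda$ is unavoidable, then so is $\Lambda^+$.
\item[(b)] If $\Lambda$ contains a member of $\cH$, then so does $\Lambda^+$.
\item[(c)] If $x$ and $y$ are vertices of both $\Lambda$ and $\Lambda^+$, then $\mathrm{dist}_{\Lambda^+}(x,y)\ge3\,\mathrm{dist}_\Lambda(x,y)$.
\end{enumerate}
Claim~(a) follows from~(2). For~(b), replace the arcs of $\Lambda$ one at a time, and suppose that the current graph contains a copy of some $H\in\cH$. If the next replaced arc is not in this copy, the copy survives. If it plays the role of $f$, the new graph contains $H[f\leftarrow(J^*,g)]$. This graph contains a member of $\cH$, because $J^*$ includes a substitute for $(H,f)$ with the correct root. For~(c), cut a path from $x$ to $y$ in $\Lambda^+$ at the vertices of $\Lambda$. Each segment joins the two ends of an arc of $\Lambda$ inside a copy of $J^*-g$. It joins a source to a sink, so its length is odd, and it is not the deleted arc. Hence it has length at least three.

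Let $\Lambda^{(q)}$ denote the result of $q$ such expansions, where $3^q\ge h$. Take any $H\in\cH$. By~(b), $H^{(q)}$ contains a copy $H'$ of a member of $\cH$. By~(c), distinct original vertices of $H$ are at distance at least $h$ in $H^{(q)}$. As $H'$ is connected and has $h$ vertices, it contains at most one original vertex.

The graph $H^{(q)}$ is the union of the pieces $e^{(q)}$ for $e\in E(H)$, and two pieces can share only an original vertex that is a common end of the two arcs. By connectivity, either $H'$ lies in one piece, or every piece that contains an arc of $H'$ contains the unique original vertex of $H'$. In both cases $H'\subseteq S^{(q)}$ for a star $S\subseteq H$, which is an in-star or an out-star since $H$ is WO. But $S^{(q)}$ is unavoidable by~(3) and~(a), contradicting~(1).
\end{proof}

Lemmas~\ref{lem:index} and~\ref{lem:dense} together prove Proposition~\ref{prop:family}.

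\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\vec H$ be connected. If it is NWO and is not a tree with exactly one internal vertex, then it needs $\Omega(n^2)$ bits by Theorem~\ref{thm:known}(ii). If it is WO, apply Proposition~\ref{prop:family} to $\cH=\{\vec H\}$. Splitting the vertices of an extremal graph at random into sources and sinks shows that $z(n,\cH)\ge\ex(n,\vec H)/4$.

Next let $H$ be undirected and connected. If it is non-bipartite, use Theorem~\ref{thm:known}(i). Otherwise, let $\cH$ consist of its two WO orientations. A WO graph contains a member of $\cH$ exactly when its underlying graph contains $H$, and $z(n,\cH)\ge\ex(n,H)/2$. So Proposition~\ref{prop:family} applies again.

Finally, let $H$ be disconnected, and let $K$ range over its components with at least two edges. Embedding the components one at a time, and deleting the vertices used, gives $\ex(n,H)\le\max_K\ex(n,K)+hn$. Since $\ex(n,K)\ge\lfloor n/2\rfloor$, the right side is $O(\max_K\ex(n,K))$. Lemma~\ref{lem:comp} completes the proof.
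\end{proof}

\section{Oriented Graphs in the Multi-Pass Model}\label{sec:oriented}

We now answer Question~\ref{q:two}.

\begin{theorem}\label{thm:dich}
For a fixed oriented graph $\vec H$, exactly one of the following holds.
\begin{itemize}
\item Some component of $\vec H$ is NWO and contains a cycle. Then $R^p_{2/3}(\Sub(\vec H))=\Omega(n^2/p)$ for all $p\ge1$.
\item Every component of $\vec H$ is WO or a tree. Then, for some $p=O(1)$,
\[
D^p(\Sub(\vec H))=\tO\Bigl(n+\sum\nolimits_{\vec K}\ex(n,\vec K)\Bigr)\le n^{2-\Omega(1)},
\]
where the sum is over the components $\vec K$ that contain a cycle.
\end{itemize}
\end{theorem}

The upper bound combines known algorithms. Let $\vec K_1,\dots,\vec K_c$ be the components. By Lemma~\ref{lem:color}, there are $O(\log^2n)$ colorings $[n]\to[c]$ such that, for every copy of $\vec H$, one of them gives color $i$ to all vertices of the copy of $\vec K_i$, for every $i$. For all these colorings in parallel, search for $\vec K_i$ inside color class $i$. Use Theorem~\ref{thm:known}(iii) if $\vec K_i$ is a tree, and the na\"ive algorithm otherwise. Copies found in different classes are disjoint, and Theorem~\ref{thm:known}(iv) makes the total space $n^{2-\Omega(1)}$. The rest of the section proves the lower bound.

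\subsection{Space Lower Bounds from Blow-Ups}

The following notion, and the lemma after it, apply to both undirected and oriented patterns.

\begin{definition}[gadget~\cite{STTW}]\label{def:gadget}
An \emph{$H$-gadget with parameters $(k,r)$} is a host graph whose edges are partitioned into a set $F$ and sets $E_1,\dots,E_k$ of size $r\ge2$, with two properties.
\begin{itemize}
\item Each graph $F\cup E_i$ contains $H$.
\item Every \emph{selection}, that is, every graph formed by $F$ and at most one edge from each $E_i$, is $H$-free.
\end{itemize}
\end{definition}

\begin{lemma}[\cite{STTW}]\label{lem:gadget}
For fixed $r$, an $H$-gadget on at most $n$ vertices with parameters $(k,r)$ gives $R^p_{2/3}(\Sub(H))=\Omega(k/p)$.
\end{lemma}
\begin{proof}
In an instance of $r$-player \textsc{Multi-Disjointness} on $[k]$, player $j$ streams the $j$th edge of $E_i$ for each $i$ in her set, and the first player also streams $F$. A common element produces a copy of $H$, while pairwise disjoint sets produce a selection. Simulating $p$ passes takes at most $pr$ messages, each a memory state. Now apply Theorem~\ref{thm:cc}.
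\end{proof}

All gadgets in this section come from one construction. Let $V(\vec H)=X\sqcup Y\sqcup Z$, and call an arc \emph{crossing} if it has one end in $X$ and the other in $Y$. The \emph{blow-up} along $(X,Y,Z)$ has disjoint copies $X^{(1)},\dots,X^{(t)}$ of $X$, disjoint copies $Y^{(1)},\dots,Y^{(t)}$ of $Y$, and a single copy of $Z$, where $t=\lfloor n/h\rfloor$. For all $i,j\in[t]$, it has a copy of $\vec H$ on $X^{(i)}\cup Y^{(j)}\cup Z$, and it has no other arcs. Let $E_{ij}$ be the set of arcs between $X^{(i)}$ and $Y^{(j)}$, and let $F$ consist of the remaining arcs. The map $\pi$ that sends each vertex to its original is a homomorphism to $\vec H$.

Each $F\cup E_{ij}$ contains $\vec H$. Hence the blow-up is a gadget with $k=t^2=\Omega(n^2)$ provided that there are at least two crossing arcs and every selection is $\vec H$-free. In that case we call the partition \emph{good}. By Lemmas~\ref{lem:comp} and~\ref{lem:gadget}, it remains to prove the following.

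\begin{proposition}\label{prop:good}
Every connected NWO graph $\vec H$ that contains a cycle has a good partition.
\end{proposition}

\subsection{Existence of Good Partitions}

We distinguish three cases. In each of them, $\vec N$ denotes an arbitrary selection from the blow-up. The first two cases take $X=\{s\}$ for a single vertex $s$ and rely on the following fact.
\begin{quote}
$(*)$ If $X=\{s\}$, then no cycle of $\vec N-Z$ contains exactly one copy of $s$.
\end{quote}
Indeed, deleting that copy $s^{(i)}$ from the cycle would leave a path inside one set $Y^{(j)}$. The two cycle arcs at $s^{(i)}$ would then both belong to $E_{ij}$.

A closed walk is \emph{unbalanced} if it traverses different numbers of arcs forward and backward. Homomorphisms preserve this property. A shortest unbalanced closed walk is a cycle. To see this, note that a closed walk with a repeated vertex splits into two shorter ones, one of which is unbalanced if the original is, and that closed walks of length two are balanced.

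\begin{lemma}\label{lem:unbalanced}
If $\vec H$ has an unbalanced cycle, then it has a good partition.
\end{lemma}
\begin{proof}
Let $\ell$ be the length of a shortest unbalanced cycle, and let $W$ be a smallest vertex set meeting all unbalanced $\ell$-cycles of $\vec H$. Pick $s\in W$ and set
\[
X=\{s\},\qquad Y=V(\vec H)\setminus W,\qquad Z=W\setminus\{s\}.
\]
By minimality, some unbalanced $\ell$-cycle meets $W$ only in $s$. So there are at least two crossing arcs.

Suppose that $\vec N-Z$ has an unbalanced $\ell$-cycle $C$. Then $\pi(C)$ is an unbalanced closed walk of length $\ell$, and hence a cycle of $\vec H$. It meets $W$ and avoids $Z$, so it passes through $s$ exactly once. This contradicts~$(*)$. Thus $Z$ meets every unbalanced $\ell$-cycle of $\vec N$. If $\vec H$ embedded in $\vec N$, the preimage of $Z$ would meet all unbalanced $\ell$-cycles of $\vec H$ and would be smaller than $W$.
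\end{proof}

From now on, $\vec H$ is connected and has no unbalanced cycle. Then there is a \emph{level} function $\lambda:V(\vec H)\to\mathbb Z$ with $\lambda(v)=\lambda(u)+1$ for every arc $(u,v)$. Give each vertex of $\vec N$ the level of its original. \emph{Every embedding $\varphi$ of $\vec H$ in $\vec N$ preserves levels.} Indeed, $\lambda\circ\pi\circ\varphi-\lambda$ is constant by connectivity. The constant is zero, because $\vec N$ has no vertex above the highest level of $\vec H$ or below the lowest.

\begin{lemma}\label{lem:tall}
If some cycle of $\vec H$ meets at least three levels, then $\vec H$ has a good partition.
\end{lemma}
\begin{proof}
Let $a$ be the lowest level on such a cycle. Call a cycle \emph{tall} if its lowest level is $a$ and it has a vertex on level $a+2$. Let $\ell$ be the length of a shortest tall cycle of $\vec H$, and let $W$ be a smallest set of level-$a$ vertices meeting all tall $\ell$-cycles of $\vec H$. Pick $s\in W$ and define $X,Y,Z$ as in the previous proof. Again there are at least two crossing arcs.

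Suppose that $\vec N-Z$ has a tall $\ell$-cycle $C$. If $C$ contains no copy of $s$, it lies in one set $Y^{(j)}$ and projects to a tall $\ell$-cycle avoiding $W$, which is impossible. By~$(*)$, it therefore contains at least two copies of $s$. Deleting them cuts $C$ into paths, each inside one copy of $Y$. Let $P$ be one of these paths that has a vertex on level $a+2$. The ends of $P$ are adjacent to copies of $s$, and $C$ does not go below level $a$. So both ends lie on level $a+1$, and in particular $P$ is not a single vertex. Hence $\pi(P)$ and $s$ form a tall cycle of $\vec H$. It is shorter than $C$, contradicting the choice of $\ell$.

Thus $Z$ meets every tall $\ell$-cycle of $\vec N$. Embeddings preserve levels, so the preimage of $Z$ under an embedding of $\vec H$ would be a set of level-$a$ vertices that meets all tall $\ell$-cycles and is smaller than $W$.
\end{proof}

In the last case every cycle is WO, and the internal vertices may be far from all cycles. We then measure how far a vertex is from seeing a cycle, and cut where this distance is \emph{largest}.

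\begin{lemma}\label{lem:flat}
If $\vec H$ is NWO and contains a cycle, and every cycle meets only two levels, then $\vec H$ has a good partition.
\end{lemma}
\begin{proof}
Fix a cycle, say on levels $a$ and $a+1$. In $\vec H$ and in $\vec N$, call the vertices on these two levels \emph{inner} and all others \emph{outer}. Let $H^\circ$ and $N^\circ$ be the subgraphs induced by the inner vertices. An outer vertex of $\vec H$ has at most one neighbor in each component of $H^\circ$. Otherwise, a path in $H^\circ$ between two such neighbors would close to a cycle meeting three levels.

For an inner vertex $v$ of $\vec H$, let $\rho_H(v)$ be the least $d$ such that the ball of radius $d$ around $v$ in $H^\circ$ induces a subgraph with a cycle. Put $\rho_H(v)=\infty$ if the component of $v$ in $H^\circ$ is a tree. For an outer vertex $z$, let $\rho_H(z)$ be the minimum of $\rho_H(v)$ over its inner neighbors $v$, or $\infty$ if it has none. Define $\rho_N$ in the same way. An embedding $\varphi$ of $\vec H$ in $\vec N$ preserves levels and maps balls into balls, so
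\begin{equation}\label{eq:rho}
\rho_N(\varphi(z))\le\rho_H(z)\qquad\text{for every outer vertex }z.
\end{equation}

\medskip\noindent\textbf{The partition.}
Let $O$ be the set of outer vertices $z$ with $\rho_H(z)<\infty$. Since $\vec H$ is NWO, it has an outer vertex. Since it is connected, the component of $H^\circ$ containing our cycle has an outer neighbor. So $O\neq\emptyset$. Choose $z^*\in O$ that maximizes $\rho_H$, and put $d=\rho_H(z^*)$.

Let $T$ be the set of inner neighbors $v$ of $z^*$ with $\rho_H(v)<\infty$. They lie in distinct components of $H^\circ$, and each has $\rho_H(v)\ge d$. Let $B_v$ be the ball of radius $d-1$ around $v\in T$ in $H^\circ$; it induces a tree. Let $Y=\bigcup_{v\in T}B_v$, let $X$ consist of the other vertices of the components of $H^\circ$ that meet $T$, and let $Z$ consist of everything else. In particular, $Z$ contains all outer vertices.

Every crossing arc joins a vertex at distance exactly $d-1$ from some $v\in T$ to a vertex at distance exactly $d$ from $v$, with distances taken in $H^\circ$. For some $v\in T$, the ball of radius $d$ contains a cycle. The vertices at distance $d$ from $v$ lie on one level and are pairwise nonadjacent, so one of them has two neighbors in $B_v$. Hence there are at least two crossing arcs.

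\medskip\noindent\textbf{Selections are $\vec H$-free.}
The outer vertices of $\vec N$ are exactly those of $\vec H$. Each tree component of $H^\circ$ lies in $Z$ and is also a component of $N^\circ$. An outer vertex $z\notin O$ has inner neighbors only in such components, so $\rho_N(z)=\infty$.

We show next that $\rho_N(z^*)>d$. An inner neighbor of $z^*$ in $\vec N$ either lies in a tree component or is the copy $v^{(j)}\in Y^{(j)}$ of some $v\in T$. Crossing arcs touch $B_v$ only at distance $d-1$ from $v$. So the ball of radius $d-1$ around $v^{(j)}$ in $N^\circ$ is the copy of $B_v$ in $Y^{(j)}$, and it induces a tree. The vertices at distance $d$ from $v^{(j)}$ lie in copies of $X$. They are on one level, so they are pairwise nonadjacent. Each has only one neighbor in $Y^{(j)}$, because $\vec N$ has at most one arc between $X^{(i)}$ and $Y^{(j)}$ for every $i$. Therefore the ball of radius $d$ also induces a tree, as required.

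Consequently, all outer vertices of $\vec N$ with $\rho_N\le d$ belong to $O\setminus\{z^*\}$. On the other hand, every $z\in O$ has $\rho_H(z)\le d$ by the choice of $z^*$. By~\eqref{eq:rho}, an embedding of $\vec H$ would map $O$ injectively into $O\setminus\{z^*\}$, which is impossible.
\end{proof}

Lemmas~\ref{lem:unbalanced}, \ref{lem:tall}, and~\ref{lem:flat} cover all cases of Proposition~\ref{prop:good}. This completes the proof of Theorem~\ref{thm:dich}.

\section{Tight Multi-Pass Bounds for All Patterns}\label{sec:max}

In this section the pattern $H$ may be undirected or oriented, and it need not be connected. Let $U$ be the set of unordered pairs of distinct vertices of $[n]$ in the undirected case, and the set of ordered pairs in the oriented case. Let $\cM$ be the family of inclusion-maximal $H$-free subsets of $U$, and put $M(n,H)=|\cM|$. In the oriented case, members of $\cM$ may contain opposite arcs.

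\begin{theorem}\label{thm:max}
Let $H$ be a fixed undirected or oriented pattern with $m\ge2$ edges, and let $\sigma=\log_2M(n,H)$. For every $p\ge1$,
\[
R^p_{2/3}(\Sub(H))=\Omega\!\left(\frac{\sigma}{p\log n}\right)
\qquad\text{and}\qquad
D^p(\Sub(H))=\tO\bigl(n^{6m/p}\,\sigma\bigr).
\]
In particular, both quantities are $\tT(\sigma)$ when $\log_2 n\le p\le\tO(1)$.
\end{theorem}

Every single edge is $H$-free but $U$ is not, so $\sigma\ge1$. The algorithm is nonuniform, as it has the family $\cM$ built in.

\subsection{The Lower Bound}

A \emph{clutter} $\cC$ is a family of sets, none of which contains another. Given disjoint sets $D$ and $F$, the \emph{minor} obtained by deleting $D$ and contracting $F$ consists of the inclusion-minimal sets among
\[
\{C\setminus F: C\in\cC,\ C\cap D=\emptyset\}.
\]
A \emph{$k$-matching minor} is a minor that consists of $k$ pairwise disjoint sets of size two.

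\begin{theorem}[Yolov~\cite{Yolov}]\label{thm:yolov}
Let $\cC$ be a clutter whose largest set has size $m\ge2$ and that has no $(k+1)$-matching minor. The number of inclusion-minimal sets meeting every member of $\cC$ is at most
\[
\sum_{j=0}^{k(2m-3)2^{m-2}}\binom{|\cC|}{j}\binom m2^{j}.
\]
\end{theorem}

\begin{proposition}\label{prop:complete}
There is an $H$-gadget on $[n]$ with parameters $(k,2)$, where $k=\Omega(\sigma/\log n)$.
\end{proposition}
\begin{proof}
Let $\cC$ be the clutter of edge sets of copies of $H$ in $U$, so $|\cC|\le n^h$. The members of $\cM$ are the complements of the minimal sets meeting every member of $\cC$. Let $k$ be the largest size of a matching minor of $\cC$. Theorem~\ref{thm:yolov} gives $M(n,H)\le n^{O(k)}$, and hence $k=\Omega(\sigma/\log n)$.

Let deleting $D$ and contracting $F$ produce the pairs $E_1,\dots,E_k$. They are disjoint from $D\cup F$. Each $E_i$ equals $C_i\setminus F$ for some $C_i\in\cC$, so $F\cup E_i$ contains $H$. If a selection contained some $C\in\cC$, then $C$ would avoid $D$. The set $C\setminus F$ would then contain a whole pair $E_i$, which no selection does. This proves the undirected case.

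In the oriented case, we must still remove opposite arcs. A uniformly random tournament on $[n]$ contains $C_i$ with probability $2^{-m}$, so some tournament contains at least $2^{-m}k$ of the sets $C_i$. Keep the corresponding pairs $E_i$, and intersect $F$ with the tournament. Both gadget properties are preserved.
\end{proof}

With Lemma~\ref{lem:gadget}, this proves the lower bound in Theorem~\ref{thm:max}.

\subsection{The Upper Bound}

In each pass, the algorithm either finds a copy of $H$ or finds a member of $\cM$ that contains almost all of the input, as measured by suitable weights. We use the standard merge-and-reduce sampler~\cite{BCEG}, and include its proof for completeness.

\begin{lemma}\label{lem:net}
For every $B\ge1$, a deterministic single-pass algorithm with $O(B^2\sigma\log^4n)$ bits reads a set $A\subseteq U$ and returns $S\subseteq A$ such that $|A\setminus I|\le|A|/B$ for every $I\in\cM$ with $S\subseteq I$.
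\end{lemma}
\begin{proof}
Put $q=\lceil 2\log_2n\rceil$, $L=\lceil q^2B^2(\sigma+2)\rceil$, and $x=\sqrt{2L(\sigma+2)}$. Every set $P\subseteq U$ of size $2L$ has a \emph{half} $P'\subseteq P$ of size $L$ with
\[
\bigl|\,2|P'\setminus I|-|P\setminus I|\,\bigr|\le x\qquad\text{for all }I\in\cM.
\]
To see this, split $P$ into $L$ pairs and pick a random element of each. For fixed $I$, the difference above is a sum of $L$ independent mean-zero variables in $[-1,1]$. By Hoeffding's inequality, it exceeds $x$ in absolute value with probability at most $2e^{-(\sigma+2)}<2^{-\sigma}$. A union bound over $\cM$ gives the claim.

Maintain buffers $A_0,\dots,A_q$, and put each arriving element in $A_0$. Whenever $A_i$ has $2L$ elements, move a half of it to $A_{i+1}$ and discard the rest. Buffer $A_i$ receives at most $|A|/2^i$ elements in total, so it is halved at most $|A|/(2^{i+1}L)$ times. In particular, $A_q$ is never halved. Halving $A_i$ changes the sum $\sum_j2^j|A_j\setminus I|$ by at most $2^ix$. At the end, this sum therefore differs from $|A\setminus I|$ by at most
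\[
\frac{q\,x\,|A|}{2L}\le\frac{|A|}{B}.
\]
Return the union $S$ of the buffers. If $S\subseteq I$, the sum is zero, which gives the required bound. The buffers occupy $O(qL\log n)$ bits.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:max}]
We may assume that $p\le\lceil\log_2n\rceil$, since $n^{6m/p}$ is already a constant at that value. Put $b=\lceil n^{3/p}\rceil$ and $B=(2b)^m$, and let $G\subseteq U$ be the input.

Before pass $i$, the algorithm has stored the indices of sets $I_1,\dots,I_{i-1}\in\cM$. The \emph{class} $c_i(e)$ of an edge $e$ is the number of these sets that do not contain $e$, and its \emph{weight} is $w_i(e)=B^{c_i(e)}$. In pass $i$, run Lemma~\ref{lem:net} separately on each of the at most $p$ classes, and let $S_i\subseteq G$ be the union of the outputs. If $S_i$ contains a copy of $H$, return it. Otherwise, choose $I_i\in\cM$ with $S_i\subseteq I_i$. If no copy is found in $p$ passes, report that $G$ is $H$-free.

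Suppose that this report is made although $G$ contains a copy $C$ of $H$. Weights are constant on each class, so Lemma~\ref{lem:net} gives $w_i(G\setminus I_i)\le w_i(G)/B$. Hence
\[
w_{i+1}(G)\le w_i(G)+B\,w_i(G\setminus I_i)\le2w_i(G),
\]
and $w_{p+1}(G)\le2^pn^2$. However, each $I_i$ is $H$-free and so misses one of the $m$ edges of $C$. Some edge of $C$ therefore has final weight at least $B^{p/m}=(2b)^p\ge2^pn^3$, a contradiction.

The stored indices take $O(p\sigma)$ bits, and the samplers take $O(pB^2\sigma\log^4n)$ bits. Since $B^2=O(n^{6m/p})$, the bound follows.
\end{proof}

\subsection{Comparison with the Tur\'an Number}

For undirected $H$, each member of $\cM$ has at most $\ex(n,H)$ edges, so $\sigma=\tO(\ex(n,H))$. We have only a partial converse. It follows from the construction that~\cite[Appendix~B.1]{STTW} uses for patterns of diameter at most three.

\begin{proposition}\label{prop:fold}
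Let $H$ be a fixed bipartite graph or a fixed WO graph, and let $H_0$ be a connected subgraph of its underlying graph with at least two edges.
\begin{itemize}
\item If $H_0$ has diameter at most three, then $R^p_{2/3}(\Sub(H))=\Omega(\ex(n,H_0)/p)$.
\item If $H_0$ is a cycle of length $g$, then $R^p_{2/3}(\Sub(H))=\Omega(n^{1+1/(g-1)}/p)$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\Gamma$ be a bipartite graph with $t=\lfloor n/h\rfloor$ vertices on each side. Form the blow-up of $H$ in which $X$ and $Y$ are the two sides of $H$ and $Z=\emptyset$, but keep $E_{ij}$ only when $ij$ is an edge of $\Gamma$. Contracting each $X^{(i)}$ and each $Y^{(j)}$ maps every selection homomorphically to $\Gamma$, and this map is injective on edges. So we obtain a gadget with $k=|E(\Gamma)|$ unless $H_0$ has an edge-injective homomorphism to $\Gamma$.

If $H_0$ has diameter at most three, any two vertices on the same side have a common neighbor, so such a homomorphism is an embedding. We take $\Gamma$ to be $H_0$-free with $\Omega(\ex(n,H_0))$ edges. If $H_0$ is a $g$-cycle, its image contains a cycle of length at most $g$. We take $\Gamma$ to have no such cycle and $\Omega(n^{1+1/(g-1)})$ edges, as given by Erd\H{o}s's deletion method~\cite{Erdos}. Lemma~\ref{lem:gadget} completes the proof.
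\end{proof}

The first bound matches the Tur\'an number for every bipartite $H$ that contains a $4$-cycle and satisfies $\ex(n,H)=O(n^{3/2})$, such as a square grid~\cite{BJST}. The second bound, together with Theorem~\ref{thm:dich}, divides the oriented patterns into three classes for polylogarithmically many passes. Forests need only $\tO(n)$ bits. Patterns with a cycle in an NWO component need $\tT(n^2)$ bits. Every other pattern has complexity between $n^{1+\Omega(1)}$ and $n^{2-\Omega(1)}$.

\section{Conclusion and Open Problems}\label{sec:open}

Section~\ref{sec:one} shows that the oriented trees with exactly one internal vertex are the only connected patterns with clever single-pass algorithms. Section~\ref{sec:oriented} completes the multi-pass dichotomy for oriented patterns, and Section~\ref{sec:max} characterizes the complexity of every pattern with at least two edges when polylogarithmically many passes are allowed.

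We have not been able to prove or disprove the multi-pass bound $\Omega(\ex(n,H)/p)$ for all connected bipartite $H$. The reduction of Section~\ref{sec:one} spends new vertices on the one edge that Bob tests, whereas a gadget must test many edges at once on $O(n)$ vertices. By Theorem~\ref{thm:max}, the problem is equivalent, for polylogarithmically many passes and up to polylogarithmic factors, to the following question.

\begin{question}
Does every connected bipartite graph $H$ on at least three vertices satisfy $M(n,H)=2^{\widetilde\Omega(\ex(n,H))}$?
\end{question}

\appendix

\section{Preliminaries}\label{app:prelim}

\subsection{Communication Complexity}

In \textsc{Index} on a set of size $k$, Alice has a subset and Bob has an element. After one message from Alice, Bob must say whether his element belongs to her subset. In \textsc{Multi-Disjointness} on $[k]$, each of $r$ players has a subset of $[k]$, with the promise that the subsets either share an element or are pairwise disjoint. The players write on a common blackboard and must decide which case holds.

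\begin{theorem}[\cite{KNR,Gronemeier}]\label{thm:cc}
A randomized protocol with success probability at least $2/3$ needs $\Omega(k)$ bits for \textup{\textsc{Index}}. For every fixed $r\ge2$, it needs $\Omega(k)$ bits for $r$-player \textup{\textsc{Multi-Disjointness}}.
\end{theorem}

\subsection{Color-Coding}

The next lemma follows by composing a perfect hash family $[n]\to[h]$ with all maps $[h]\to[c]$.

\begin{lemma}[\cite{SS,AYZ}]\label{lem:color}
For fixed $h$ and $c$, there are $O(\log^2n)$ maps $[n]\to[c]$ such that every map from an $h$-element subset of $[n]$ to $[c]$ is the restriction of one of them.
\end{lemma}

\subsection{Known Bounds for Subgraph Finding}

\begin{theorem}[Shih, Tsai, Tsai, and Wu~\cite{STTW}]\label{thm:known}
The following hold for fixed patterns.
\begin{enumerate}
\item[\textup{(i)}] If $H$ is non-bipartite, then $R^p_{2/3}(\Sub(H))=\Omega(n^2/p)$.
\item[\textup{(ii)}] If $\vec H$ is connected and NWO, and it contains a cycle or at least two internal vertices, then $R^1_{2/3}(\Sub(\vec H))=\Omega(n^2)$.
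\item[\textup{(iii)}] If $\vec H$ is an oriented forest, then $D^p(\Sub(\vec H))=\tO(n)$ for some $p=O(1)$.
\item[\textup{(iv)}] If $\vec H$ is WO with maximum degree $\Delta\ge1$, then $\ex(n,\vec H)=O(n^{2-1/\Delta})$.
\end{enumerate}
\end{theorem}

These statements are proved in Section~3, Section~4, Appendix~B.3, and Appendix~A.1 of~\cite{STTW}, respectively.

\end{document}
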